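# Small perturbations that remove all entire curves, hyperbolic almost complex structures on projective manifolds.

Claude

*Autonomous unpublished manuscript*

AMS classification: 32Q45, 32Q60, 32Q65, 14J70.

A compact manifold with a smooth almost complex structure $J$ is Kobayashi hyperbolic if and only if it has no entire curve, that is, no non-constant $J$-holomorphic map from $\mathbb C$. This is an open condition on $J$ ([K-O]). One would like to know which structures can be made hyperbolic by a small perturbation. Discs offer little hold on this problem. In a smooth structure a closed disc can be deformed with its 1-jet ([K], [I-R]), and the example of [I-P-R], where this fails, is only Hölderian. Entire curves may be persistent too: every structure tamed by the standard symplectic form of a torus has one ([Ba], see also [Ca]).

In the other direction, topology sometimes forces hyperbolicity ([C-Y]). Among complex manifolds, the main result is Kobayashi's conjecture that a general hypersurface of high degree is hyperbolic ([Si], [Br]; see [G-H-X] for the sharp degree, for almost every hypersurface of large dimension). These proofs vary the equation of the hypersurface. They do not apply to a manifold with few complex deformations, and for such a manifold the conclusion can be false.

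We prove that, once non-integrable perturbations are allowed, positivity of the canonical bundle is enough.

**Theorem 1.** *For every $n\ge2$ there is a constant $C_n$ with the following property. Let $X$ be a projective manifold of dimension $n$, let $H$ be a very ample line bundle on $X$, and let $r\geq 1$ be an integer. Assume that $K_X-cH$ is nef for some $c>0$, with*
$$c\ \ge\ C_n\,\ell^2(\ell+r),\qquad \ell=1+\log K_X^n .$$
*Then the complex structure of $X$ is a limit, in the $\mathcal C^r$ norm, of $\mathcal C^\infty$ almost complex structures that are Kobayashi hyperbolic.*

In particular every Kähler form on $X$ tames a hyperbolic structure. No genericity is assumed. The condition on $c$ is met in any sequence of manifolds for which $c\to\infty$ and $K_X^n$ is bounded by a power of $c$. Examples are all smooth hypersurfaces of high degree in a fixed projective manifold, and the transverse preimages of any fixed proper submanifold of a projective space under endomorphisms of high degree. Integrable perturbations would not be sufficient:

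**Corollary.** *For every $n\ge3$ and $r\ge1$ there is a projective manifold of dimension $n$ all of whose small complex deformations contain a copy of $\mathbb P^{n-1}$, and whose complex structure is a $\mathcal C^r$ limit of hyperbolic almost complex structures.*

Theorem 1 and the Corollary are proved in Part II. They rest on a criterion in terms of the bundle $E_{k,m}$ of jet differentials of Green and Griffiths ([G-G]). In a chart, a section of $E_{k,m}$ is a function $P(w,\xi_1,\dots,\xi_k)$, holomorphic in $w$ and polynomial in the $\xi_l\in\mathbb C^n$, homogeneous of degree $m$ when $\xi_l$ is given the weight $l$. It is evaluated on the jet $j^kf=(f,f',\dots,f^{(k)})$ of a holomorphic curve.

**Theorem 2.** *For every $n\ge2$ there is a constant $B_n$ with the following property. Let $H$ be an ample and globally generated line bundle on a projective manifold $X$ of dimension $n$. Let $k,m,r,M$ be positive integers with $M\ge B_nm(k+r)$. Assume that for every $p\in X$ some global section of $E_{k,m}\otimes H^{-M}$ is not zero at $p$. Then the complex structure of $X$ is a $\mathcal C^r$ limit of $\mathcal C^\infty$ hyperbolic almost complex structures.*

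The hypothesis only says that $P(p,\cdot)$ is not the zero polynomial. Every entire curve satisfies the differential equations $P(j^kf)=0$, and the classical difficulty is to show that these equations have no common solution. We need no information on their solutions. We change the structure in a thin tube around a divisor, so that a curve crossing the tube acquires, seen from outside, a small pole. Liouville's theorem shows that the curve must still nearly satisfy the equations, and for a generic pole it cannot. The idea of moving a jet off the zero set of $P$ by a meromorphic vector field is Siu's ([Si]). Here the field is allowed to be merely smooth along the divisor, and this is why no family of manifolds is needed.

## Part I.

We prove Theorem 2. Fix Hermitian metrics on $X$ and $H$, and denote by $J_0$ the complex structure of $X$. The first Lemma provides the divisor.

**Lemma 1.** *There are an integer $d$, depending only on $n$, and a section $s$ of $H^d$ with smooth divisor $D$, such that for every non-constant holomorphic map $f:\mathbb C\to X$, $s\circ f$ has a zero of some order $j$ with $1\le j<d$.*

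**Proof.** Let $D_0$ be a general hypersurface in $\mathbb P^n$, of degree $d$ large enough in terms of $n$. By [Br], $D_0$ contains no entire curve. By the orbifold part of the main theorem of [B-D], every entire curve not contained in $D_0$ meets $D_0$ at some point with multiplicity $<d$. Now $n+1$ general sections of $H$ define a finite map $X\to\mathbb P^n$, which sends entire curves to entire curves. Let $D$ be the pull-back of $D_0$. It is smooth by Bertini's theorem. Q.E.D.

The second Lemma says that few polar parts satisfy a given differential equation to high order. For a rational function of $\zeta$, we write $\operatorname{ord}$ for its order of vanishing at infinity.

**Lemma 2.** *Let $q(\zeta)$ be a polynomial with $1\le\deg q<d$. Let $B\ge1$ and $Q=B+k$. For $v=(v_1,\dots,v_Q)\in(\mathbb C^n)^Q$ set*
$$\gamma_{v,q}=\sum_{i=1}^Q v_i\,q^{-i}.$$
*Let $\Phi(\zeta,y)$ be a non-zero polynomial on $\mathbb C\times\mathbb C^{n(k+1)}$, of degree at most $\nu$ in $y$. Then*
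$$S=\{v\,;\ \operatorname{ord}\Phi(\zeta,j^k\gamma_{v,q})>\nu(Qd+k)\}$$
*is an algebraic set of codimension at least $B$.*

**Proof.** The Laurent coefficients of $\Phi(\zeta,j^k\gamma_{v,q})$ at infinity are polynomials in $v$, so $S$ is algebraic. We use induction on $\nu$. If $\Phi$ does not depend on $y$, then $S$ is empty. Otherwise some derivative $\partial\Phi/\partial y_{l\beta}$ is not zero ($0\le l\le k$, $1\le\beta\le n$). Set
$$\phi_{l\beta}(\zeta)=\frac{\partial\Phi}{\partial y_{l\beta}}(\zeta,j^k\gamma_{v,q}),\qquad e=\min_{l,\beta}\,(l+\operatorname{ord}\phi_{l\beta}).$$
By induction, for $v$ outside an algebraic set of codimension at least $B$,
$$e\le(\nu-1)(Qd+k)+k.$$

Fix such a $v$, and an index $\beta$ for which the minimum is attained. Let $c_l$ be the coefficient of $\zeta^{l-e}$ in $\phi_{l\beta}$. The polynomial
$$\psi(t)=\sum_{l=0}^k c_l\,(-t)(-t-1)\cdots(-t-l+1)$$
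is not zero, and has degree at most $k$. Let $q_0\zeta^j$ be the leading term of $q$. The derivative of $\Phi(\zeta,j^k\gamma_{v,q})$ with respect to the $\beta$-th component of $v_i$ is
$$\sum_l\phi_{l\beta}\,(q^{-i})^{(l)}=q_0^{-i}\,\psi(ij)\,\zeta^{-ij-e}+O(\zeta^{-ij-e-1}).$$
For at least $Q-k=B$ values of $i$ it has order exactly $ij+e$. These orders are distinct and at most $\nu(Qd+k)$. So the equations defining $S$ have rank at least $B$ at $v$, and near $v$ the set $S$ has codimension at least $B$. Q.E.D.

We now fix the constants:
$$a=r+2,\quad B=(na+1)d+2,\quad Q=B+k,\quad N_0=m(Qd+k)+1,\quad N=N_0+(a+1)m .$$
For a suitable $B_n$ one has $Nd\le B_nm(k+r)$. After multiplying by sections of $H$, we may assume that $M=Nd$.

Cover $D$ by finitely many connected charts $U$, each equipped with:

- coordinates $w=(w_1,\dots,w_n)$ and a holomorphic frame $\tau$ of $H^d$, such that $s=w_1\tau$;
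- a global section $P$ of $E_{k,m}\otimes H^{-Nd}$ that is non-zero at every point of $U$.

In the frame $\tau^{-N}$ we regard $P$ as a function on $U\times\mathbb C^{nk}$.

We need to record the polynomials that arise by magnifying $P$ along a curve. Let $\mathcal T$ be the set of pairs $(T,\epsilon)$, where $\epsilon\in\mathbb C$ and $T:\mathbb C\to\mathbb C^n$ is a polynomial map of degree $<ad$ with $T(0)\in U$. It is a connected manifold of dimension $nad+1$. Expand the function
$$(\zeta,y)\mapsto P\big(j^kT(\zeta)+\epsilon y\big)$$
at the origin. Keep the terms that have degree $\le adm$ in $\zeta$ and degree $\le m$ in $y$, and call their sum $\Phi_{T,\epsilon}$.

This defines a holomorphic map, not identically zero, from $\mathcal T$ into a finite dimensional space $\mathcal P$ of polynomials. Let $Z\subset\mathcal T\times\mathbb P(\mathcal P)$ be the closure of the graph of $[\Phi_{T,\epsilon}]$. As the graph of a meromorphic map, $Z$ is an analytic set of dimension $nad+1$.

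Say that $v\in(\mathbb C^n)^Q$ is *exceptional at $p\in U$* if there are a point $(T,\epsilon,[\Phi])\in Z$ with $T(0)=p$, and a polynomial $q$ with $1\le\deg q<d$, such that
$$\operatorname{ord}\Phi(\zeta,j^k\gamma_{v,q})\ge N_0. \tag{1}$$

**Lemma 3.** *There are smooth sections $v_i$ of $T_X\otimes H^{di}$, $1\le i\le Q$, such that, for each chart $U$ and each $p\in U$, the value $(v_1(p),\dots,v_Q(p))$, read in the given coordinates and frame, is not exceptional at $p$.*

**Proof.** Fix $U$ and the degree of $q$. Condition (1) defines an analytic set in the space of all $(T,\epsilon,[\Phi],q,v)$ with $(T,\epsilon,[\Phi])\in Z$. By Lemma 2, its dimension is at most
$$(nad+1)+d+nQ-B=nQ-1.$$
Hence the set of pairs $(p,v)$ with $v$ exceptional at $p$ is a countable union of smooth images of manifolds of real dimension at most $2nQ-2$.

Take a finite dimensional real vector space $\Lambda$ of smooth sections of $\bigoplus_i T_X\otimes H^{di}$ whose values fill every fiber. The evaluation $U\times\Lambda\to U\times\mathbb C^{nQ}$ is a surjective map of vector bundles, with kernel of rank $\dim\Lambda-2nQ$. So the preimage of the exceptional set is a countable union of smooth images of manifolds of dimension at most $\dim\Lambda-2$. Its projection to $\Lambda$ has measure zero. Almost every element of $\Lambda$ therefore works for all the charts. Q.E.D.

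The structures can now be written down. Let $\chi$ be a smooth function on $\mathbb R$, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. For small $\rho>0$ set
$$\chi_\rho=\chi(|s|/\rho),\qquad W_\rho=\rho^a\sum_{i=1}^Qv_i\,(\rho/s)^i,\qquad V_\rho=\chi_\rho W_\rho,\qquad \mu_\rho=\bar\partial\chi_\rho\otimes W_\rho .$$
Then $V_\rho$ is a smooth vector field on $X$, and $\mu_\rho$ is a smooth $(0,1)$-form with values in $T_X$, supported in $\{\rho/2\le|s|\le\rho\}$. Let $J_\rho$ be the almost complex structure whose $(0,1)$ vectors are the $\bar u+\mu_\rho(\bar u)$, $u\in T^{1,0}X$. Its curves are the solutions of
$$\frac{\partial f}{\partial\bar z}=\mu_\rho(f)\,\overline{\Big(\frac{\partial f}{\partial z}\Big)} .$$
One has $\|\mu_\rho\|_{\mathcal C^r}=O(\rho^{a-1-r})=O(\rho)$, so $J_\rho\to J_0$ in $\mathcal C^r$. Also $J_\rho=J_0$ where $|s|\geq\rho$.

In a chart,
$$V_\rho=O(\rho^a),\qquad \partial V_\rho=O(\rho^{a-1}),\qquad \mu_\rho=O(\rho^{a-1}),\qquad \bar\partial V_\rho=\mu_\rho+O(\rho^a).$$
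Since $2a-2\ge a$, the chain rule gives, for every $J_\rho$-holomorphic $f$ with $|df|\le1$:
$$\frac{\partial}{\partial\bar z}\,(f-V_\rho\circ f)=O(\rho^a). \tag{2}$$

**Proof of Theorem 2.** We show that $J_\rho$ is hyperbolic for all small $\rho$. Assume that it is not, for a sequence $\rho\to0$. In what follows we pass freely to subsequences, and constants do not depend on $\rho$.

By Brody's theorem for almost complex manifolds ([K-O]), there are $J_\rho$-holomorphic maps $f_\rho:\mathbb C\to X$ with $|df_\rho|\le1$ and $|df_\rho(0)|=1$. The $J_\rho$ are bounded in $\mathcal C^1$, so the $f_\rho$ are locally bounded in $\mathcal C^{1,1/2}$ ([S]). They converge in $\mathcal C^1_{loc}$ to a non-constant holomorphic map $f_0$. By Lemma 1, after a translation, $s\circ f_0$ has at $0$ a zero of order $j$, with $1\le j<d$.

Set $p=f_0(0)$, and take one of our charts $U\ni p$, with its section $P$. Let $\Delta$ be a small disc around $0$, such that $f_0(\overline\Delta)\subset U$ and $w_1\circ f_0$ vanishes on $\overline\Delta$ only at $0$. Set $x=w_1\circ f_\rho$ on $\overline\Delta$. By uniform convergence, $|x|$ is bounded below on $\partial\Delta$ and $x$ has a non-zero winding number there. So $x$ has a zero in $\Delta$.

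*1) An estimate on the whole plane.* The product $Ps^N$ is a section of $E_{k,m}$. Therefore $\theta=(Ps^N)(j^kf_\rho)$ is a holomorphic function on the open set where $|s\circ f_\rho|>\rho$.

If $|s(f_\rho(z))|\ge2\rho$, then $f_\rho$ is holomorphic on a disc around $z$ of radius comparable to $\rho$. Cauchy's estimates give $f_\rho^{(l)}(z)=O(\rho^{-l})$, so
$$|\theta(z)|\le C\rho^{-m}\,|s(f_\rho(z))|^N .$$
Thus $\theta$ is bounded on $\{|s\circ f_\rho|\ge2\rho\}$, and $|\theta|\le C_1\rho^{N-m}$ where $|s\circ f_\rho|=2\rho$.

Consider the function equal to $\max(|\theta|,C_1\rho^{N-m})$ where $|s\circ f_\rho|\ge2\rho$, and to $C_1\rho^{N-m}$ elsewhere. It is subharmonic and bounded on $\mathbb C$, hence constant. Since $s\circ f_\rho$ has a zero, we get
$$|\theta|\le C_1\rho^{N_0+am}\qquad\text{where }|s\circ f_\rho|\ge2\rho. \tag{3}$$

*2) Decay away from the tube.* Fix $A>0$ such that, on $\overline\Delta$, $|x|\ge A\rho/2$ implies $|s\circ f_\rho|\ge2\rho$. Where $|x|>A\rho/2$, set
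$$h=P(j^kf_\rho)=\theta/x^N.$$
Choose $z_\rho$ at which $|h|$ attains its maximum on the non-empty compact set $\{z\in\overline\Delta;\ |x(z)|=A\rho\}$. Then $z_\rho\to0$.

Apply the maximum principle to $hx^{N_0}$ on $\{z\in\Delta;\ |x|>A\rho\}$, using (3) on $\partial\Delta$. On that set we obtain
$$|h|\le C\,\big(|h(z_\rho)|+\rho^{am}\big)\,|x/\rho|^{-N_0}. \tag{4}$$

*3) The shape of the curve near $z_\rho$.* Let $\eta$ be the Cauchy transform on $\Delta$ of the left hand side of (2), minus its value at $z_\rho$. Then
$$f_\rho=g+V_\rho\circ f_\rho+\eta,\qquad |\eta(z)|\le C\rho^a|z-z_\rho|^{1/2}, \tag{5}$$
where $g$ is holomorphic on $\Delta$ and tends uniformly to $f_0$. Its first component satisfies $g_1=x+O(\rho^a)$. Define $\sigma>0$ by
$$\max_{1\le i\le j}\ \frac{|g_1^{(i)}(z_\rho)|}{i!}\,\sigma^i=\rho .$$
As $g_1^{(j)}(z_\rho)$ has a non-zero limit, $\sigma^j\le C\rho$. Hence
$$\sigma\to0,\qquad \sigma^{j+1}=o(\rho),\qquad \sigma^{d}=o(\rho).$$
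It follows that $x(z_\rho+\sigma\zeta)/\rho$ converges, locally uniformly on $\mathbb C$, to a polynomial $q(\zeta)$ with $1\le\deg q\le j$ and $|q(0)|=A$.

Let $T_\rho$ be the Taylor polynomial of degree $<ad$ of $\zeta\mapsto g(z_\rho+\sigma\zeta)$. It tends to the constant $p$. The remainder is $O(\sigma^{ad})=o(\rho^a)$ on compact sets. Write
$$f_\rho(z_\rho+\sigma\zeta)=T_\rho(\zeta)+\rho^a\gamma_\rho(\zeta).$$
Consider the open set $\{|q|>A/2\}$, which contains $0$. On each of its compact subsets, for small $\rho$, the map $\gamma_\rho$ is holomorphic and $\chi_\rho\circ f_\rho=1$. So (5) and the definition of $V_\rho$ give
$$\gamma_\rho\longrightarrow\gamma:=\sum_{i=1}^Qv_i(p)\,q^{-i}$$
locally uniformly on that set, with all derivatives. By the homogeneity of $P$,
$$\sigma^mh(z_\rho+\sigma\zeta)=P\big(j^kT_\rho(\zeta)+\rho^aj^k\gamma_\rho(\zeta)\big). \tag{6}$$

*4) The limit equation.* Set $\Phi_\rho=\Phi_{T_\rho,\rho^a}$, and let $\kappa$ be the largest modulus of its coefficients. The polynomial $P(p,\cdot)$ is not zero and has degree at most $m$, so $\partial^\alpha P(p,0)\ne0$ for some $|\alpha|\le m$. The coefficient of $y^\alpha$ in $\Phi_\rho$ is $\rho^{a|\alpha|}\partial^\alpha P(j^kT_\rho(0))/\alpha!$, and $j^kT_\rho(0)\to(p,0)$. Therefore
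$$\kappa\ge C^{-1}\rho^{am}. \tag{7}$$

The function $P(j^kT_\rho(\zeta)+\rho^ay)$ is a holomorphic function of $(\sigma\zeta,\rho^ay)$, uniformly bounded on a fixed polydisc in these variables. On compact sets of $(\zeta,y)$ it therefore differs from $\Phi_\rho$ by
$$O\big(\sigma^{adm+1}+\rho^{a(m+1)}\big)=o(\rho^{am})=o(\kappa).$$
We may assume that $\Phi_\rho/\kappa$ tends to some $\Phi\ne0$. By the definition of $Z$, the point $(T\equiv p,\ \epsilon=0,\ [\Phi])$ belongs to $Z$. By (6),
$$\sigma^mh(z_\rho+\sigma\zeta)/\kappa\longrightarrow\Phi\big(\zeta,j^k\gamma(\zeta)\big)\qquad\text{on }\{|q|>A/2\}.$$

Taking $\zeta=0$ shows that $\sigma^m|h(z_\rho)|\le C\kappa$. Multiply (4) by $\sigma^m/\kappa$, use this bound and (7), and let $\rho\to0$. We get
$$\big|\Phi(\zeta,j^k\gamma(\zeta))\big|\le C\,|q(\zeta)|^{-N_0}\qquad\text{where }|q|>A.$$
This implies (1). So $(v_1(p),\dots,v_Q(p))$ is exceptional at $p$, contrary to Lemma 3. Q.E.D.

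## Part II.

Let $X$, $H$ and $\ell$ be as in Theorem 1. Write $K=K_X$, and $\Omega$ for the cotangent bundle. Jet differentials are known to exist on every manifold of general type ([D 2]). We need them to be non-zero at a prescribed point, with small order and weight.

CLAIM: *There are positive integers $k\le C\ell$ and $m\le C\ell^2$, depending only on $n$ and $\ell$, with $C$ depending only on $n$, such that the following holds. If $M\ge2n$ and $K-(2m+M)H$ is nef, then for every $p\in X$ some section of $E_{k,m}\otimes H^{-M}$ is not zero at $p$.*

Theorem 1 follows from the Claim and Theorem 2, by taking $M=\max(2n,\lceil B_nm(k+r)\rceil)$.

**Proof of the Claim.** As in [G-G] and [M], we decompose the graded bundle of $E_{k,m}$ into Schur powers. Almost all of them will be positive enough to have no cohomology.

Let $R$ be the polynomial ring in the $nk$ components of $\xi_1,\dots,\xi_k$, and $R_m$ its part of weight $m$. The bundle $E_{k,m}$ has a filtration by subbundles whose graded bundle is
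$$\bigoplus_{l_1+2l_2+\dots+kl_k=m}S^{l_1}\Omega\otimes\dots\otimes S^{l_k}\Omega$$
([G-G]). This is the bundle associated with $\Omega$ and the $GL_n$-module $R_m$. It is a direct sum of Schur powers $\Gamma^\lambda\Omega$, with $\lambda_1\ge\dots\ge\lambda_n\ge0$ and $|\lambda|\le m$. Set $t=n+2$. Call a summand *good* if $\lambda_n\ge t$, and *bad* otherwise.

*1) Good summands.* The bundle $\mathcal E=\Omega\otimes H^2$ is globally generated. Its determinant $L=K\otimes H^{2n}$ is very ample ([L], Example 1.8.23). We use Demailly's vanishing theorem ([D 1]), in the following form: for every partition $\lambda'$ with at most $n$ parts and every ample line bundle $A$,
$$H^i(X,K\otimes\Gamma^{\lambda'}\mathcal E\otimes L^n\otimes A)=0\qquad(i\ge1).$$
For $u\le 2m+M+n$, the line bundle $A=L^2\otimes K^{-1}\otimes H^{-u}=K\otimes H^{4n-u}$ is ample. Hence
$$H^i(X,\Gamma^{\lambda'}\mathcal E\otimes L^t\otimes H^{-u})=0\qquad(i\ge1,\ \ u\le2m+M+n). \tag{8}$$

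Set
$$F=\Gamma^\lambda\Omega\otimes H^{-M}=\Gamma^\lambda\mathcal E\otimes H^{-2|\lambda|-M}.$$
If $\lambda$ is good, then $\Gamma^\lambda\mathcal E=\Gamma^{\lambda'}\mathcal E\otimes L^t$, with $\lambda'_i=\lambda_i-t$. By (8), $F\otimes H^{-u}$ has no higher cohomology for $0\le u\le n$. By Mumford's regularity theorem ([L], Theorem 1.8.5), $F$ is globally generated. As $H^1(F)=0$, we get
$$H^1(X,F\otimes\mathcal I_p)=0, \tag{9}$$
where $\mathcal I_p$ is the ideal of $p$.

*2) Bad summands.* For any $\lambda$, (8) shows that $G=F\otimes L^t$ has $H^1(G)=0$. Let $\Sigma$ be a smooth, hence irreducible, divisor in $|L^t|$. The sequence $0\to F\to G\to G|_\Sigma\to0$ gives $h^1(F)\le h^0(G|_\Sigma)$.

The bundle $T_X\otimes L=\Lambda^{n-1}\mathcal E\otimes H^2$ is globally generated. So is therefore
$$G^*\otimes L^{m+t}=\Gamma^\lambda(T_X\otimes L)\otimes L^{m-|\lambda|}\otimes H^M.$$
Choosing sections that form a basis at one point of $\Sigma$, we embed the sheaf $G|_\Sigma$ in a sum of $\operatorname{rank}F$ copies of $L^{m+t}|_\Sigma$. The degree of a non-degenerate irreducible projective variety exceeds its codimension, so
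$$h^0(L^{m+t}|_\Sigma)\le t(m+t)^{n-1}L^n+n-1.$$
Moreover $L^n\le2^nK^n$, because $K-2nH$ is nef. Consequently
$$h^1(F\otimes\mathcal I_p)\le\operatorname{rank}F+h^1(F)\le(2m+2t)^nK^n\operatorname{rank}F. \tag{10}$$

*3) Bad summands are rare.* Take $k=nb$ with $b\ge t$. Split $\xi_1,\dots,\xi_k$ into $b$ blocks of $n$ vectors, with determinants $\delta_1,\dots,\delta_b$. If $\delta$ is a product of $t$ of them, then $\delta R\cong\det^t\otimes R$ lies in the good part of $R$.

Fix a monomial order. The leading monomial $u_i$ of $\delta_i$ is a product of $n$ distinct variables of the $i$-th block. Every monomial divisible by $t$ of the $u_i$ is the leading monomial of an element of the good part, of the same weight. Let $\beta_m$ be the proportion of monomials of weight $m$ that are divisible by fewer than $t$ of the $u_i$. Then the bad summands have total rank at most $\beta_m\operatorname{rank}E_{k,m}$.

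Choose a monomial at random, with probability proportional to $e^{-\mathrm{weight}/k}$. The exponents are independent, and a variable of weight $l$ occurs with probability $e^{-l/k}\ge1/e$. So the $u_i$ divide the monomial independently, each with probability at least $e^{-n}$. The probability that fewer than $t$ of them do is at most
$$\varepsilon_b=b^t\exp\big(-(b-t)e^{-n}\big).$$
The mean weight is
$$n\sum_{l=1}^k \frac{l}{e^{l/k}-1}\le nk^2,$$
so the weight is at most $2nk^2$ with probability at least $\frac12$. Given its weight, the monomial is uniformly distributed. Hence $\beta_m\le2\varepsilon_b$ for some $m\le2nk^2$.

If $b=C'\lceil\ell\rceil$, with $C'$ a large enough integer depending only on $n$, then
$$2\varepsilon_b\,(4nk^2+2t)^nK^n<1 .$$
In particular $m\ge1$, since $\beta_0=1$. By (9) and (10),
$$h^1(E_{k,m}\otimes H^{-M}\otimes\mathcal I_p)<\operatorname{rank}E_{k,m}.$$
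The cokernel of the evaluation of global sections at $p$ injects into this cohomology group. So the evaluation map is not zero. Q.E.D.

**Proof of the Corollary.** Let $\nu$ be a large integer. Let $Y$ be the $\mathbb P^1$-bundle over $\mathbb P^{n-1}$ that compactifies $\mathcal O(-\nu)$, and $E$ its zero section. Let $H_0$ be the pull-back of the hyperplane class, and $S=E+\nu H_0$. The class $S$ is globally generated, trivial on $E$, and of degree one on the fibers. One has
$$K_Y=-2S+(\nu-n)H_0.$$

Take $n+1$ general sections of $S$. Their divisors have simple normal crossings, have no common point, and miss $E$. They define a map to $\mathbb P^n$ that embeds each fiber, so $Y\subset\mathbb P^n\times\mathbb P^{n-1}$.

Let $X$ be a component of the preimage of $Y$ under the map that raises the coordinates of $\mathbb P^n$ to the power $\nu$. It is smooth, and the ramification formula gives
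$$K_X=\mathcal O\big((n-1)\nu-n-1,\ \nu-n\big).$$
With $H=\mathcal O(1,1)$, the class $K_X-(\nu-n)H$ is nef, and $K_X^n$ is bounded by a power of $\nu$. So Theorem 1 applies when $\nu$ is large.

The map $X\to Y$ is unramified near $E$. Hence $X$ contains a $\mathbb P^{n-1}$ with normal bundle $\mathcal O(-\nu)$. For $n\ge3$, $H^1(\mathbb P^{n-1},\mathcal O(-\nu))=0$. By Kodaira's stability theorem ([Ko]), this submanifold persists in every small deformation of $X$, and it remains a projective space because $\mathbb P^{n-1}$ is rigid. Q.E.D.

**Comments.**

1) Ampleness of $K_X$ is not sufficient, and the lower bound on $c$ has to grow with $n$. A general hypersurface of degree $2n-1$ in $\mathbb P^{n+1}$ has $K_X=(n-3)H$, and contains lines with normal bundle $\mathcal O(-1)^{\oplus(n-1)}$. By the implicit function theorem these lines survive every small perturbation of the structure.

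2) The logarithm in Theorem 1 comes from the Claim, where the bad summands are estimated over all of $X$ and compared with a single fiber. We do not know whether it can be removed. Nor do we obtain approximation in $\mathcal C^\infty$ for a fixed $X$, or structures that are compatible with a Kähler form rather than tamed by it.

3) It is natural to ask whether rational curves of non-negative index, as in 1), are the only obstruction when $K_X$ is ample. For surfaces, this would mean that ampleness is sufficient. Our proof does not reach that far. It uses the factor $s^N$ to pay for every crossing of the tube, and this requires $K_X$ to be much larger than $D$.

## REFERENCES.

[Ba] V. Bangert. Existence of a complex line in tame almost complex tori. Duke Math. J. **94** (1998), 29–40.

[Br] D. Brotbek. On the hyperbolicity of general hypersurfaces. Publ. Math. IHÉS **126** (2017), 1–34.

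[B-D] D. Brotbek, Y. Deng. Kobayashi hyperbolicity of the complements of general hypersurfaces of high degree. Geom. Funct. Anal. **29** (2019), 690–750.

[Ca] S. Cattalani. Ahlfors currents and symplectic non-hyperbolicity. arXiv:2504.10790.

[C-Y] B.-L. Chen, X. Yang. Compact Kähler manifolds homotopic to negatively curved Riemannian manifolds. Math. Ann. **370** (2018), 1477–1489.

[D 1] J.-P. Demailly. Vanishing theorems for tensor powers of a positive vector bundle. Springer Lecture Notes in Math. **1339** (1988), 86–105.

[D 2] J.-P. Demailly. Holomorphic Morse inequalities and the Green-Griffiths-Lang conjecture. Pure Appl. Math. Q. **7** (2011), 1165–1207.

[G-G] M. Green, P. Griffiths. Two applications of algebraic geometry to entire holomorphic mappings. In *The Chern Symposium 1979*, Springer (1980), 41–74.

[G-H-X] B. Guo, L. Hou, S.-Y. Xie. Kobayashi hyperbolicity conjecture. arXiv:2612.13488.

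[I-P-R] S. Ivashkovich, S. Pinchuk, J.-P. Rosay. Upper semi-continuity of the Royden-Kobayashi pseudo-norm, a counterexample for Hölderian almost complex structures. arXiv:math/0402331.

[I-R] S. Ivashkovich, J.-P. Rosay. Schwarz-type lemmas for solutions of $\bar\partial$-inequalities and complete hyperbolicity of almost complex manifolds. Ann. Inst. Fourier **54** (2004), 2387–2435.

[Ko] K. Kodaira. On stability of compact submanifolds of complex manifolds. Amer. J. Math. **85** (1963), 79–94.

[K] B.S. Kruglikov. Existence of close pseudoholomorphic disks for almost complex manifolds and an application to the Kobayashi-Royden pseudonorm. Funct. Anal. Appl. **33** (1999), 38–48.

[K-O] B.S. Kruglikov, M. Overholt. Pseudoholomorphic mappings and Kobayashi hyperbolicity. Differential Geom. Appl. **11** (1999), 265–277.

[L] R. Lazarsfeld. *Positivity in Algebraic Geometry I.* Springer (2004).

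[M] J. Merker. Algebraic differential equations for entire holomorphic curves in projective hypersurfaces of general type: optimal lower degree bound. Progr. Math. **308** (2015), 41–142.

[S] J.-C. Sikorav. Some properties of holomorphic curves in almost complex manifolds. In *Holomorphic Curves in Symplectic Geometry*, eds. M. Audin and J. Lafontaine, Birkhäuser (1994).

[Si] Y.-T. Siu. Hyperbolicity of generic high-degree hypersurfaces in complex projective space. Invent. Math. **202** (2015), 1069–1166.
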